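\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\fW}{{}^{\mathrm{f}}W}
\newcommand{\pn}{{}^{\ell}n}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\uw}{{\underline{w}}}
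\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[Filtered characters of tilting modules]{Loop rotation and filtered characters of tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We refine the character formula for tilting modules of reductive groups in characteristic $\ell$ to a statement about Andersen's filtration. For every $\ell$ and every block, the polygon of this filtration lies above a polygon built from $\ell$-Kazhdan--Lusztig polynomials, and the two have the same endpoints. For a fixed alcove and large $\ell$, the layers of Andersen's filtration, and those of Jantzen's filtration of Weyl modules, are given by Kazhdan--Lusztig polynomials. These results come from an equivalence between tilting modules over the Witt vectors and parity complexes in which the parameter of loop rotation is set equal to $\ell$.
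\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\bG$ be a split, semisimple, simply connected group with Coxeter number $h$, and let $\ell$ be a prime. (Questions about tilting modules for connected reductive groups reduce to this case.) Achar, Makisumi, Riche and Williamson \cite[Theorem~7.6]{amrw} proved that for $\ell>h$ the indecomposable tilting modules in the principal block satisfy
\begin{equation}\label{eqn:amrw}
\bigl(\T(w\bullet_\ell 0):\nabla(y\bullet_\ell 0)\bigr)=\pn_{y,w}(1),
\end{equation}
where $\pn_{y,w}(v)$ is an antispherical $\ell$-Kazhdan--Lusztig polynomial. Riche and Williamson \cite{rw22} then extended this formula to all blocks and all primes, and Sobaje \cite{sobaje} showed that it determines the simple characters for every $\ell$. The range of validity of \eqref{eqn:amrw} is therefore settled.

However, each side of \eqref{eqn:amrw} has more structure than the formula records. The right-hand side is the value of a Laurent polynomial. The left-hand side is the rank of a lattice on which Andersen \cite{andersen97} defined a bilinear pairing, and hence a filtration. The determinant of this pairing is given by a sum formula \cite{ak}, analogous to that of Jantzen. In this paper we relate all the elementary divisors of the pairing to the exponents of $\ell$-Kazhdan--Lusztig polynomials, with no assumption on $\ell$ or on the weights.

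\subsection{A filtered character formula}\label{ss:intro-polygon}

Let $\bk$ be a finite field of characteristic $\ell$ and $\bO$ its ring of Witt vectors. Let $\bX\supset\bX^+$ be the sets of weights and of dominant weights. For $\lambda\in\bX^+$ we write $\Delta(\lambda)$, $\nabla(\lambda)$ and $\T(\lambda)$ for the Weyl, induced and indecomposable tilting modules over $\bO$, and $\chi(\lambda)$ for the Weyl character. \emph{Andersen's pairing} is the composition map
\begin{equation}\label{eqn:andersen}
\Hom(\Delta(\mu),\T(\lambda))\times\Hom(\T(\lambda),\nabla(\mu))\to\Hom(\Delta(\mu),\nabla(\mu))\cong\bO .
\end{equation}
Both factors are free of rank $d=(\T(\lambda):\nabla(\mu))$, and the pairing is nondegenerate once $\ell$ is inverted. We denote its elementary divisors by $\ell^{e_i(\mu,\lambda)}$, with $e_1\le\dots\le e_d$. The $j$-th layer of Andersen's filtration has dimension $\#\{i : e_i=j\}$.

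Let $\Wf$ be the Weyl group, $W$ the affine Weyl group, and $\fW\subset W$ the set of elements $w$ that are minimal in $\Wf w$. For $n\ge1$ we have the dot action $(xt_\gamma)\bullet_n\lambda=x(\lambda+n\gamma+\rho)-\rho$. If $\xi$ lies in the closed fundamental alcove for $\bullet_n$, let $W^{(\xi)}\subset\fW$ consist of the elements that are maximal in their coset modulo the stabilizer of $\xi$. This set parametrizes the dominant weights in $W\bullet_n\xi$. For $r\ge 1$ and $\lambda,\mu\in\bX^+$ put
\[
P^r_{\mu,\lambda}(v)=\pn_{y,w}(v)\qquad\text{if }\mu=y\bullet_{\ell^r}\xi,\ \lambda=w\bullet_{\ell^r}\xi\text{ with }y,w\in W^{(\xi)},
\]
and $P^r_{\mu,\lambda}=0$ if $\lambda$ and $\mu$ lie in different orbits for $\bullet_{\ell^r}$. For each $r$ the elements $\Theta^r_\lambda=\sum_\mu P^r_{\mu,\lambda}(1)\chi(\mu)$ form a basis of the character ring. We define integers $m^r_{\kappa,\lambda}$ and Laurent polynomials $H^r_{\mu,\lambda}$ by
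\[
\Theta^1_\lambda=\sum_\kappa m^r_{\kappa,\lambda}\,\Theta^r_\kappa,\qquad
H^r_{\mu,\lambda}(v)=\sum_\kappa m^r_{\kappa,\lambda}\,P^r_{\mu,\kappa}(v).
\]
These depend only on the $\ell$-Kazhdan--Lusztig polynomials, and $H^1_{\mu,\lambda}=P^1_{\mu,\lambda}$. Finally, if $f=v^{a_1}+\dots+v^{a_d}$ with $a_1\le\dots\le a_d$, we call the $a_i$ the \emph{exponents} of $f$ and set
\[
\sigma_k(f)=\max(0,\ a_1+\dots+a_k).
\]

\begin{thm}\label{thm:polygon}
Let $\ell$ be any prime, let $\lambda,\mu\in\bX^+$, and let $d=(\T(\lambda):\nabla(\mu))$.
\begin{enumerate}
\item The integers $m^r_{\kappa,\lambda}$ are nonnegative, and $H^r_{\mu,\lambda}(1)=d$ for all $r\ge1$. The polynomial $H^r_{\mu,\lambda}$ is constant as soon as $\la\lambda+\rho,\alpha^\vee\ra<\ell^r$ for all roots $\alpha$.
\item For $1\le k\le d$ we have
\[
e_1(\mu,\lambda)+\dots+e_k(\mu,\lambda)\ \ge\ \sum_{r\ge1}\sigma_k\bigl(H^r_{\mu,\lambda}\bigr),
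\]
with equality for $k=d$.
\end{enumerate}
\end{thm}

The equality $H^1_{\mu,\lambda}(1)=d$ is the character formula of \cite{amrw,rw22}, and the case $k=d$ is a sum formula. The remaining inequalities have the shape of Mazur's comparison between Newton and Hodge polygons \cite{mazur}. For example, the cases $k=d-1$ and $k=d$ show that the length $e_d$ of the filtration is at most $\sum_r\deg H^r_{\mu,\lambda}$. For the principal block and $\ell>h$, positivity of the kind stated in (1) was found by Hazi \cite{hazi}.

\subsection{The integral equivalence}

The proof of Riche and Williamson applies Treumann's Smith theory \cite{treumann} to loop rotation on the affine Grassmannian of the dual group. The fixed points of the $\ell$-th roots of unity form a disjoint union $Y_1$ of partial affine flag varieties, one for each linkage class. On $Y_1$ there is a residual loop rotation, with an equivariant parameter $\delta$ of degree $2$, and there are indecomposable Iwahori--Whittaker parity complexes $\cE^1_\lambda$ ($\lambda\in\bX^+$) with coefficients in $\bO$. Let $\cP_1(\ell)$ be the category of finite direct sums of these complexes, with morphism spaces $\Hom^\bullet(\cE,\cF)/(\delta-\ell)$.

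\begin{thm}\label{thm:equiv}
For every prime $\ell$ there is an $\bO$-linear equivalence
\[
\Tilt(\bG_\bO)\xrightarrow{\ \sim\ }\cP_1(\ell),\qquad \T(\lambda)\mapsto\cE^1_\lambda .
\]
Moreover, Andersen's pairing \eqref{eqn:andersen} is isomorphic to the equivariant local intersection form of $\cE^1_\lambda$ at $\mu$, evaluated at $\delta=\ell$.
\end{thm}

Modulo $\ell$ this is the equivalence of \cite{rw22}, whose strategy we follow. (Smith theory for parity complexes with $\ell$-adic coefficients was considered earlier by Leslie and Lonergan \cite{ll}.) We add two ingredients. First, over $\bO$ the residual rotation is no longer invisible, because its parameter is $\ell$ times the original one. Secondly, the argument can be repeated on the fixed points of the $\ell^r$-th roots of unity, and this produces the sum over $r$ in Theorem~\ref{thm:polygon}.

\subsection{Large characteristic and Weyl modules}

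Let $n_{y,w}$ be the ordinary antispherical Kazhdan--Lusztig polynomials \cite{soergel97}, and let $N$ be the number of positive roots. For $\lambda=\lambda_0+\ell\lambda_1\in\bX^+$ with $\lambda_0$ restricted, put $\hat\lambda=2(\ell-1)\rho+w_0\lambda_0+\ell\lambda_1$. For $\ell>h$ the rule $\hat x\bullet_\ell0=\widehat{x\bullet_\ell0}$ defines a map $x\mapsto\hat x$ on $\fW$ which does not depend on $\ell$. We write $J^\bullet(\mu)$ for the Jantzen filtration of $\bk\otimes\Delta(\mu)$, and $\sL(\lambda)$ for the simple modules.

\begin{thm}\label{thm:large}
Assume that $\bG$ is quasi-simple, and fix $w\in\fW$. The following hold for all sufficiently large $\ell$.
\begin{enumerate}
\item For every $\xi$ with $w\in W^{(\xi)}$ and every $y\in W^{(\xi)}$,
\[
\sum_i v^{\,e_i(y\bullet_\ell\xi,\;w\bullet_\ell\xi)}=n_{y,w}(v).
\]
\item For every $x\in\fW$ with $x\le w$,
\[
\sum_j\bigl[J^j(w\bullet_\ell0)/J^{j+1}(w\bullet_\ell0):\sL(x\bullet_\ell0)\bigr]\,v^j=v^N\,n_{w,\hat x}(v^{-1}).
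\]
\end{enumerate}
\end{thm}

By \cite[Theorem~5.1]{soergel97}, the polynomials in (2) are the inverse Kazhdan--Lusztig polynomials that occur in Lusztig's character formula. Thus, for $\ell$ large in terms of the root system, the Jantzen filtrations of all restricted Weyl modules in the principal block have the layers predicted by the modular analogue of Jantzen's conjecture (see \cite{andersen87}). We know of no earlier proof of this fact. The analogue of (1) for quantum groups is a conjecture that goes back to Andersen; see \cite{bf}. The use of the hard Lefschetz theorem to compute filtrations of this kind is due to Soergel \cite{soergel08} for category $\mathcal O$; see also \cite{williamson16}, and \cite{shan} for the Jantzen filtration of $v$-Schur algebras.

\subsection{Some perspectives}

One would most like equality in Theorem~\ref{thm:polygon} for every $k$, so that the polynomials alone determine the filtration. This is false, even for $\ell>h$ and weights in the lowest $\ell^2$-alcove (Proposition~\ref{prop:strict}). In general the exact answer is the one in Theorem~\ref{thm:equiv}, which involves the intersection form and not only its graded rank. We do not obtain an explicit bound on $\ell$ in Theorem~\ref{thm:large}.

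\subsection{Contents}

Section~\ref{sec:prelim} collects the geometric results that we use. Section~\ref{sec:loc} compares consecutive fixed point sets and proves Theorem~\ref{thm:equiv}. Theorem~\ref{thm:polygon} is deduced in Section~\ref{sec:polygon}. The two parts of Theorem~\ref{thm:large} are proved in Sections~\ref{sec:large} and~\ref{sec:jantzen}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The affine Grassmannian and its fixed points}

Fix a prime $p\ne\ell$ and let $\F=\overline{\F}_p$. Enlarging $\bk$ does not change the integers $e_i$, so we may assume that $\bO$ contains a primitive $p$-th root of unity. This gives an Artin--Schreier local system $\cL_{\mathrm{AS}}$ on $\mathbb G_{\mathrm a}$. All sheaves are \'etale with coefficients in $\bO$, and we ignore Tate twists.

Let $H$ be the adjoint group over $\F$ dual to $\bG$, with maximal torus $T$ and $X_*(T)=\bX$. Let $\Gr=H(\F(\!(z)\!))/H(\F[\![z]\!])$. Let $I\subset H(\F[\![z]\!])$ be the preimage of the positive maximal unipotent subgroup $U^+$, and let $\psi:I\to U^+\to\mathbb G_{\mathrm a}$ be a generic character. An $I$-orbit on $\Gr$ supports a nonzero $(I,\psi^*\cL_{\mathrm{AS}})$-equivariant local system if and only if it is the orbit $X_\lambda$ of $z^{\lambda+\rho}$ for some $\lambda\in\bX^+$. We call these orbits \emph{relevant}, and write $\cL_\lambda$ for the rank one local system on $X_\lambda$. The orbit $X_\lambda$ is an affine space, open in its $H(\F[\![z]\!])$-orbit, and $X_\mu\subset\overline{X_\lambda}$ if and only if $\mu\le\lambda$. Relevant orbits in one connected component have dimensions of the same parity. See \cite[\S3]{bgmrr} for these facts.

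The group $\Gm$ acts by loop rotation and preserves $\psi$. For $r\ge0$ let $Y_r\subset\Gr$ and $I_r\subset I$ be the fixed points of $\boldsymbol\mu_{\ell^r}$, and let $\GG_r=\Gm/\boldsymbol\mu_{\ell^r}$, which acts on $Y_r$. We have $\mathsf H^\bullet_{\GG_r}(\mathrm{pt})=\bO[\delta_r]$, and pullback along $\GG_r\to\GG_{r+1}$ sends
\begin{equation}\label{eqn:delta}
\delta_{r+1}\mapsto\ell\,\delta_r .
\end{equation}
We write $\delta$ when $r$ is clear.

We use the description of fixed points from \cite[\S4]{rw22}, which applies to $\boldsymbol\mu_n$ for any $n$ prime to $p$. The components of $Y_r$ are indexed by the weights $\xi$ in the closed fundamental alcove for $\bullet_{\ell^r}$. The component of $\xi$ is the partial affine flag variety, in the variable $z^{\ell^r}$, attached to the facet of $\xi$, and $\GG_r$ acts on it by loop rotation. The $I_r$-orbits on $Y_r$ are the intersections of $Y_r$ with the $I$-orbits. The relevant ones are the affine spaces $X_{\lambda,r}=X_\lambda\cap Y_r$, and $X_{\lambda,r}$ lies in the component of $\xi$ when $\lambda\in W\bullet_{\ell^r}\xi$. We put $d_{\lambda,r}=\dim X_{\lambda,r}$, and keep the notation $\cL_\lambda$ for the restricted local system.

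\subsection{Parity complexes}\label{ss:parity}

Let $\cD_r$ be the full subcategory of the $\GG_r$-equivariant constructible derived category of $Y_r$ whose objects are $(I_r,\psi^*\cL_{\mathrm{AS}})$-equivariant and are supported on finitely many orbits. Let $\cD'_r$ be the category defined in the same way on $Y_{r+1}$, but using $\GG_r$ in place of $\GG_{r+1}$.

In either category, let $j_\lambda$ be the embedding of the relevant orbit indexed by $\lambda$, and put $\Delta_\lambda=j_{\lambda!}\cL_\lambda$ and $\nabla_\lambda=j_{\lambda*}\cL_\lambda$, with no shift. The category attached to a single relevant orbit is generated by $\cL_\lambda$, and objects have zero stalks and costalks on the other orbits. Hence each of the families $(\Delta_\lambda)$ and $(\nabla_\lambda)$ generates the triangulated category. We have
\begin{equation}\label{eqn:orth}
\Hom^\bullet(\Delta_\mu,\nabla_\lambda)=\begin{cases}\bO[\delta]&\text{if }\mu=\lambda,\\0&\text{otherwise.}\end{cases}
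\end{equation}

An object $\cF$ is \emph{$*$-even} if each $j_\mu^*\cF$ is a direct sum of even shifts of $\cL_\mu$. It is \emph{$!$-even} if the same holds for each $j_\mu^!\cF$, and \emph{even} if it has both properties. Suppose that $\cF$ is $*$-even and $\cG$ is $!$-even. Induction on the number of orbits, starting from \eqref{eqn:orth}, gives the following, as in \cite[\S2.2]{jmw}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{it:free} The module $\Hom^\bullet(\cF,\cG)$ is graded free of finite rank over $\bO[\delta]$, and lies in even degrees. Its quotient by $\delta$ is the corresponding module without rotation equivariance, and its quotient by $\ell$ is the corresponding module with coefficients in $\bk$.
\item\label{it:surj} Restriction to an open union of orbits is surjective on $\Hom^\bullet(\cF,\cG)$.
\end{enumerate}

Let $\Fl$ be the full affine flag variety. Its relevant orbits $X_y$ are indexed by $y\in\fW$. We need the following facts about indecomposable objects, from \cite[Part~III]{rw18} and \cite{rw22}.
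\begin{enumerate}[label=(P\arabic*),resume]
\item\label{it:exist} For each $\lambda\in\bX^+$ there is a unique indecomposable even object $\cE^r_\lambda\in\cD_r$ which is supported on $\overline{X_{\lambda,r}}$ and extends $\cL_\lambda$. In the same way we have objects $\cE_w$ on $\Fl$, for $w\in\fW$.
\item\label{it:pull} Let $\pi$ be the smooth projection from $\Fl$ to the component of $\xi$ in $Y_r$. For $y,w\in W^{(\xi)}$, the orbit $X_y$ is open in $\pi^{-1}(X_{y\bullet_{\ell^r}\xi,\,r})$, and $\pi^*\cE^r_{w\bullet_{\ell^r}\xi}\cong\cE_w$.
\item\label{it:ranks} Let $r\ge1$, let $a_1,\dots,a_m$ be the exponents of $P^r_{\mu,\lambda}$, and let $D=d_{\lambda,r}-d_{\mu,r}$. Then $\Hom^\bullet(\Delta_\mu,\cE^r_\lambda)$ has a basis in degrees $a_i+D$, and $\Hom^\bullet(\cE^r_\lambda,\nabla_\mu)$ has a basis in degrees $a_i-D$.
\end{enumerate}
The references state these facts over a field or without loop rotation, and this makes no difference. Indeed, the objects are direct summands of direct images of Whittaker averages of Bott--Samelson complexes, which are defined over $\bO$ and are rotation equivariant. By \ref{it:free}, reduction modulo $\ell$ and forgetting the rotation preserve indecomposability and graded ranks.

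The \emph{local intersection form} of an even object $\cE$ at $\mu$ is the composition pairing
\[
\Hom^\bullet(\Delta_\mu,\cE)\times\Hom^\bullet(\cE,\nabla_\mu)\to\bO[\delta].
\]
Let $A^r_{\mu,\lambda}(\delta)$ be its matrix for $\cE=\cE^r_\lambda$, in homogeneous bases. By \ref{it:ranks}, for $r\ge1$ we have
\begin{equation}\label{eqn:shape}
A^r_{\mu,\lambda}(\delta)=\bigl(c_{ij}\,\delta^{(a_i+a_j)/2}\bigr)_{i,j},\qquad c_{ij}\in\bO,
\end{equation}
where $c_{ij}=0$ unless $(a_i+a_j)/2$ is a nonnegative integer.

For $c\in\bO$, let $\cP_r(c)$ be the category of finite direct sums of the objects $\cE^r_\lambda$, with morphism spaces $\Hom^\bullet(\cE,\cF)/(\delta-c)$. For matrices over $\bO$, we write $A\sim B$ if $B=PAQ$ with $P$ and $Q$ invertible.

\subsection{The Iwahori--Whittaker model}

The geometric Satake equivalence \cite{mv} and the main theorem of \cite{bgmrr} identify the category of finitely generated $\bG_\bO$-modules with that of $(I,\psi^*\cL_{\mathrm{AS}})$-equivariant perverse sheaves on $\Gr$. This identification sends $\Delta(\lambda)$ to $\Delta_\lambda[d_{\lambda,0}]$ and $\nabla(\lambda)$ to $\nabla_\lambda[d_{\lambda,0}]$.

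\begin{lem}\label{lem:level0}
There is an equivalence $\Tilt(\bG_\bO)\cong\cP_0(1)$ sending $\T(\lambda)$ to $\cE^0_\lambda$. The matrix $A^0_{\mu,\lambda}(1)$ is a matrix of Andersen's pairing.
\end{lem}

\begin{proof}
The perverse sheaf attached to $\T(\lambda)$ has standard and costandard filtrations. Its stalks and costalks on $X_\mu$ are therefore free and lie in degree $-d_{\mu,0}$. Since $d_{\mu,0}\equiv d_{\lambda,0}\pmod 2$ on its support, its shift by $-d_{\lambda,0}$ is even. By uniqueness of indecomposable even complexes \cite[Theorem~2.12]{jmw}, this shift is obtained from $\cE^0_\lambda$ by forgetting the rotation.

There are no higher extensions from a module with a Weyl filtration to a module with a good filtration. So by \ref{it:free}, each of
\[
\Hom^\bullet(\cE^0_\lambda,\cE^0_\kappa),\qquad\Hom^\bullet(\Delta_\mu,\cE^0_\lambda),\qquad\Hom^\bullet(\cE^0_\lambda,\nabla_\mu)
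\]
is freely generated over $\bO[\delta]$ by one homogeneous component, whose degree is the difference of the dimensions of the two orbits. These components are closed under composition. They map isomorphically onto the quotients by $\delta$, which are the morphism spaces of $\bG_\bO$-modules, and also onto the quotients by $\delta-1$.
\end{proof}

\section{Inverting the equivariant parameter}\label{sec:loc}

Fix $r\ge0$ and write $\delta=\delta_r$. Let $\overline{\cD}_r$ and $\overline{\cD}{}'_r$ be the Verdier quotients of $\cD_r$ and $\cD'_r$ by the objects that are killed by a power of $\delta$. Morphisms in these quotients are the elements of degree $0$ in $\Hom^\bullet(\cF,\cG)[\delta^{-1}]$; see \cite[\S3]{balmer}. In particular $[2]\cong\mathrm{id}$. When $\Hom^\bullet(\cF,\cG)$ lies in even degrees, the morphism space in the quotient is $\Hom^\bullet(\cF,\cG)/(\delta-1)$. Thus $\cP_r(1)$ is a full subcategory of $\overline{\cD}_r$.

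We localize the categories attached to locally closed unions of orbits in the same way. The functors of restriction and direct image are $\bO[\delta]$-linear. They therefore descend to the quotients, together with their adjunctions and distinguished triangles.

\subsection{Restriction to fixed points}

Let $i:Y_{r+1}\to Y_r$ be the closed embedding and $u$ the embedding of its complement.

\begin{lem}\label{lem:nilp}
For any $\cF\in\cD_r$, the object $u^*\cF$ is killed by a power of $\delta$.
\end{lem}

\begin{proof}
The support $Z$ of $\cF$ embeds $\Gm$-equivariantly in a projective space with homogeneous coordinates $x_a$ of weights $m_a$. At each point of $Z\smallsetminus Y_{r+1}$ there are two nonzero coordinates $x_a,x_b$ such that $m_a-m_b$ is divisible by $\ell^r$ but not by $\ell^{r+1}$. On the open set where $x_ax_b\ne0$, the function $x_a/x_b$ is invertible, and its weight $m$ for $\GG_r$ is prime to $\ell$. On this set we have $m\delta=0$ in equivariant cohomology, and hence $\delta=0$. If $s$ such open sets cover $Z\smallsetminus Y_{r+1}$, then $\delta^s=0$ in $\mathsf H^\bullet_{\GG_r}(Z\smallsetminus Y_{r+1})$.
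\end{proof}

\begin{prop}\label{prop:restr}
The functor $i^*$ induces an equivalence $\overline{\cD}_r\to\overline{\cD}{}'_r$. It preserves the objects $\Delta_\lambda$ and $\nabla_\lambda$ and the canonical morphisms $\Delta_\lambda\to\nabla_\lambda$.
\end{prop}

\begin{proof}
We use primes for the objects and embeddings on $Y_{r+1}$. Base change gives $i^*\Delta_\lambda=\Delta'_\lambda$. Base change and purity give $i^!\nabla_\lambda\cong\nabla'_\lambda[-2c]$, where $c=d_{\lambda,r}-d_{\lambda,r+1}$.

The cone of $i^!\cF\to i^*\cF$ is $i^*u_*u^*\cF$, which is zero in $\overline{\cD}{}'_r$ by Lemma~\ref{lem:nilp}. So $i^*\nabla_\lambda$ is isomorphic in $\overline{\cD}{}'_r$ to a $*$-extension from $X_{\lambda,r+1}$. It follows that the adjunction morphism
\[
i^*\nabla_\lambda\to j'_{\lambda*}j'^*_\lambda i^*\nabla_\lambda=\nabla'_\lambda
\]
is invertible. The composition $\Delta'_\lambda=i^*\Delta_\lambda\to i^*\nabla_\lambda\to\nabla'_\lambda$ is the identity on $X_{\lambda,r+1}$, so it is the canonical morphism.

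By \eqref{eqn:orth}, the functor $i^*$ is now bijective on morphisms from $\Delta_\mu$ to $\nabla_\lambda[n]$, for all $\mu,\lambda,n$. Since both families generate, $i^*$ is fully faithful. Its image contains generators, so it is an equivalence.
\end{proof}

\subsection{Changing the rotation group}

Pullback along $\GG_r\to\GG_{r+1}$ defines a functor $\cD_{r+1}\to\cD'_r$. It commutes with restrictions and direct images, and we omit it from the notation.

\begin{lem}\label{lem:infl}
If $\cF\in\cD_{r+1}$ is $*$-even and $\cG\in\cD_{r+1}$ is $!$-even, then
\[
\Hom_{\overline{\cD}{}'_r}(\cF,\cG)=\Hom^\bullet_{\cD_{r+1}}(\cF,\cG)/(\delta_{r+1}-\ell),\qquad\Hom_{\overline{\cD}{}'_r}(\cF,\cG[1])=0 .
\]
In particular $\cP_{r+1}(\ell)$ is a full subcategory of $\overline{\cD}{}'_r$. In this subcategory each $\cE^{r+1}_\lambda$ has a local endomorphism ring.
\end{lem}

\begin{proof}
By \eqref{eqn:delta} there is a natural map
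\[
\bO[\delta_r]\otimes_{\bO[\delta_{r+1}]}\Hom^\bullet_{\cD_{r+1}}(\cF,\cG)\to\Hom^\bullet_{\cD'_r}(\cF,\cG).
\]
It is an isomorphism for $\cF=\Delta_\mu$ and $\cG=\nabla_\lambda$, by \eqref{eqn:orth}. In general, $\cF$ is an iterated extension of even shifts of objects $\Delta_\mu$, and $\cG$ is an iterated extension of even shifts of objects $\nabla_\lambda$. By \ref{it:free}, the associated long exact sequences break into short exact sequences of free modules. So the map is always an isomorphism. Setting $\delta_r=1$ gives the two formulas.

The ring $\End^\bullet(\cE^{r+1}_\lambda)/(\delta_{r+1}-\ell)$ is finite over $\bO$. Its reduction modulo $\ell$ is the finite-dimensional graded algebra $\End^\bullet(\cE^{r+1}_\lambda)/(\delta_{r+1},\ell)$. The degree $0$ part of this algebra is a nonzero quotient of the local ring $\End(\cE^{r+1}_\lambda)$. Hence the algebra is local by \cite[Theorem~3.1]{gg}, and so is the original ring.
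\end{proof}

Call $\cF\in\overline{\cD}{}'_r$ \emph{admissible} if, for all $\mu$, the $\bO$-modules $\Hom(\Delta_\mu,\cF)$ and $\Hom(\cF,\nabla_\mu)$ are free and
\[
\Hom(\Delta_\mu,\cF[1])=0=\Hom(\cF,\nabla_\mu[1]).
\]
The objects $\cE^{r+1}_\lambda$ are admissible by Lemma~\ref{lem:infl}, and so are direct summands of admissible objects.

\begin{lem}\label{lem:classif}
Every admissible object is a finite direct sum of objects $\cE^{r+1}_\lambda$.
\end{lem}

\begin{proof}
Let $\cF$ be admissible. A basis of $\Hom(\Delta_\mu,\cF)$ defines a morphism $\cL_\mu^{\oplus m}\to j_\mu^!\cF$, which induces isomorphisms on $\Hom(\cL_\mu,-[n])$ for all $n$. As $\cL_\mu$ generates the localized category of the orbit, this morphism is invertible. Dually, $j_\mu^*\cF$ is a direct sum of copies of $\cL_\mu$.

Now let $\cF$ and $\cG$ be admissible, and let $\iota$ be the embedding of a closed union of orbits. Induction on the number of orbits gives $\Hom(\iota^*\cF,\iota^!\cG[1])=0$. Therefore restriction to the open complement is surjective on $\Hom(\cF,\cG)$.

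We argue by induction on $\sum_\mu\rk\Hom(\cF,\nabla_\mu)$. If this sum is zero then $\cF=0$. Otherwise choose $\lambda$ maximal with $j_\lambda^*\cF\ne0$. Let $U$ be the complement of the closures of the orbits $X_{\mu,r+1}$ with $\mu\not\ge\lambda$. Then $\cE^{r+1}_\lambda|_U\cong\Delta_\lambda|_U$, and $\cF|_U$ is a nonzero direct sum of copies of this object. By the surjectivity above, there are morphisms $\cE^{r+1}_\lambda\to\cF\to\cE^{r+1}_\lambda$ whose composition is the identity on $X_{\lambda,r+1}$. This composition is invertible, because the endomorphism ring is local. Hence $\cF\cong\cE^{r+1}_\lambda\oplus\cF'$, and we apply the induction hypothesis to $\cF'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}

We prove a statement for every $r$.

\begin{thm}\label{thm:step}
For each $r\ge0$ there is a fully faithful $\bO$-linear functor $\cP_r(1)\to\cP_{r+1}(\ell)$. If it sends $\cE^r_\lambda$ to $\bigoplus_\kappa(\cE^{r+1}_\kappa)^{\oplus b_{\kappa}}$, then for all $\mu$ we have
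\[
A^r_{\mu,\lambda}(1)\ \sim\ \bigoplus_\kappa A^{r+1}_{\mu,\kappa}(\ell)^{\oplus b_\kappa}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:restr} and \ref{it:free}, the object $i^*\cE^r_\lambda$ is admissible. By Lemmas~\ref{lem:classif} and~\ref{lem:infl} it belongs to $\cP_{r+1}(\ell)$, up to isomorphism. This defines the functor.

For an object $\cF$, consider the pairing $\Hom(\Delta_\mu,\cF)\times\Hom(\cF,\nabla_\mu)\to\bO$ in the localized category. For $\cF=\cE^r_\lambda$ in $\overline{\cD}_r$ its matrix is $A^r_{\mu,\lambda}(1)$. For $\cF=\cE^{r+1}_\kappa$ in $\overline{\cD}{}'_r$ its matrix is $A^{r+1}_{\mu,\kappa}(\ell)$, by Lemma~\ref{lem:infl}. The pairing is additive in $\cF$, and $i^*$ preserves it by Proposition~\ref{prop:restr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:level0} and Theorem~\ref{thm:step} give a fully faithful functor $\Tilt(\bG_\bO)\to\cP_1(\ell)$. The image of $\T(\lambda)$ has a local endomorphism ring, so it is a single object $\cE^1_\kappa$. Then $A^0_{\mu,\lambda}(1)\sim A^1_{\mu,\kappa}(\ell)$ for all $\mu$. The largest $\mu$ for which these matrices have nonzero size is $\lambda$ on the left and $\kappa$ on the right. So $\kappa=\lambda$, and both claims follow.
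\end{proof}

\section{The filtered character formula}\label{sec:polygon}

\subsection{Proof of Theorem~\ref{thm:polygon}}

For a square matrix $A$ over $\bO$, let $\val_k(A)$ be the least $\ell$-adic valuation of a $k\times k$ minor. It depends only on the class of $A$ for $\sim$. If $A$ has elementary divisors $\ell^{e_1},\ell^{e_2},\dots$ in increasing order, then $\val_k(A)=e_1+\dots+e_k$.

Fix $\lambda$. Apply the functors of Theorem~\ref{thm:step} successively to $\cE^1_\lambda$, regarding at each stage a direct sum of objects $\cE^r_\kappa$ as an object of $\cP_r(1)$. We obtain nonnegative integers $b^r_\kappa$, with $b^1_\kappa=1$ for $\kappa=\lambda$ and $b^1_\kappa=0$ otherwise, such that for every $\mu$ the matrices
\[
B_r(\delta)=\bigoplus_\kappa A^r_{\mu,\kappa}(\delta)^{\oplus b^r_\kappa}
\]
satisfy
\begin{equation}\label{eqn:chain}
B_r(1)\sim B_{r+1}(\ell)\qquad(r\ge1).
\end{equation}
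By Theorem~\ref{thm:equiv}, $B_1(\ell)$ is a matrix of Andersen's pairing. Comparing sizes and using \ref{it:ranks}, we get
\[
d=P^1_{\mu,\lambda}(1)=\sum_\kappa b^r_\kappa\,P^r_{\mu,\kappa}(1)
\]
for all $\mu$ and $r$. Since the $\Theta^r_\kappa$ form a basis, this shows that $b^r_\kappa=m^r_{\kappa,\lambda}$. It also shows that $\kappa\le\lambda$ whenever $b^r_\kappa\neq0$.

Suppose that $\la\lambda+\rho,\alpha^\vee\ra<\ell^r$ for all $\alpha$. Then every dominant $\kappa\le\lambda$ lies in the interior of the fundamental alcove for $\bullet_{\ell^r}$. So $P^r_{\mu,\kappa}=0$ for $\mu\ne\kappa$, while $P^r_{\kappa,\kappa}=1$ and $A^r_{\kappa,\kappa}\sim(1)$. Hence $H^r_{\mu,\lambda}=d$, and $B_r$ is a constant invertible matrix. This proves~(1).

For (2), let $a_1\le\dots\le a_d$ be the exponents of $H^r_{\mu,\lambda}$. After reordering rows and columns, $B_r(\delta)$ has the shape \eqref{eqn:shape} for these exponents. Consequently its minor with $k$ rows $K$ and $k$ columns $L$ equals
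\[
\bigl(\text{the same minor of }B_r(1)\bigr)\cdot\delta^{\,t},\qquad t=\tfrac12\Bigl(\sum_{i\in K}a_i+\sum_{j\in L}a_j\Bigr).
\]
We have $t\ge a_1+\dots+a_k$. If the minor is nonzero, then also $t\ge0$. Evaluating at $\delta=\ell$ gives
\begin{equation}\label{eqn:ineq}
\val_k\bigl(B_r(\ell)\bigr)\ \ge\ \sigma_k(H^r_{\mu,\lambda})+\val_k\bigl(B_r(1)\bigr).
\end{equation}

The determinant of $B_1(\ell)$ is nonzero, and by \eqref{eqn:chain} so is that of every $B_r(\delta)$. For $k=d$ there is only one minor, with $t=a_1+\dots+a_d\ge0$, so \eqref{eqn:ineq} is an equality. We now add the inequalities \eqref{eqn:ineq} over all $r$, using \eqref{eqn:chain} and the fact that $B_r$ is invertible for large $r$. This gives~(2). \qed

\begin{ex}
Let $\bG=\mathrm{SL}_2$ and identify $\bX$ with $\Z$. For $\lambda=\ell^2$ and $\mu=\ell^2-2$ we have $H^1_{\mu,\lambda}=H^2_{\mu,\lambda}=v$, so $e_1=2$. For $\lambda=\ell^2+\ell-1$ and $\mu=\ell^2-\ell-1$ we have $H^1_{\mu,\lambda}=1$ and $H^2_{\mu,\lambda}=v$, so $e_1=1$. In both cases $H^r_{\mu,\lambda}=1$ for $r\ge3$.
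\end{ex}

\subsection{The inequality can be strict}

\begin{prop}\label{prop:strict}
Let $\ell>h$ and $w\in\fW$, and suppose that $\lambda=w\bullet_\ell0$ satisfies $\la\lambda+\rho,\alpha^\vee\ra<\ell^2$ for all $\alpha$. If $\pn_{y,w}\ne n_{y,w}$ for some $y$, then the inequality of Theorem~\ref{thm:polygon} is strict for $k=1$ and some $\mu$. This happens for $\bG=\mathrm{SL}_n$ and suitable $n$, $\ell$ and $w$.
\end{prop}

\begin{proof}
The $\ell$-canonical basis element of $w$ is a combination of Kazhdan--Lusztig basis elements, with coefficients that lie in $\Z_{\ge0}[v^{\pm1}]$ and are invariant under $v\mapsto v^{-1}$ \cite[Proposition~4.2]{jw}. By assumption the coefficient of some $z\in\fW$ with $z\ne w$ is nonzero. Then $\pn_{z,w}$ has an exponent $\le0$. Put $\mu=z\bullet_\ell0$. We have $\sigma_1(H^1_{\mu,\lambda})=0$, and $H^r_{\mu,\lambda}$ is constant for $r\ge2$. So the lower bound for $e_1(\mu,\lambda)$ is $0$.

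On the other hand, suppose that a composition $\Delta(\mu)\to\T(\lambda)\to\nabla(\mu)$ were a generator. Both maps would factor through $\T(\mu)$, and would exhibit it as a direct summand of $\T(\lambda)$. This is impossible, so $e_1(\mu,\lambda)\ge1$.

For the last claim, Williamson \cite{williamson17} found pairs $(n,\ell)$ with $\ell\ge2h-2$ for which Lusztig's character formula for $\mathrm{SL}_n$ fails. For $\ell\geq 2h-2$, that formula would follow from the equalities $\pn_{y,w}=n_{y,w}$ for the weights $w\bullet_\ell 0=\hat\lambda$ with $\lambda$ restricted \cite[\S1.8]{rw18}. These weights satisfy $\la\hat\lambda+\rho,\alpha^\vee\ra\le(2\ell-1)(h-1)<\ell^2$.
\end{proof}

\section{Large characteristic}\label{sec:large}

From now on $\bG$ is quasi-simple. Let $Q_{\mu,\lambda}$ be the graded $\bO[\delta]$-module presented by $A^1_{\mu,\lambda}(\delta)$. It is the cokernel of the map from the equivariant costalk of $\cE^1_\lambda$ on $X_{\mu,1}$ to its equivariant stalk. By Theorem~\ref{thm:equiv},
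\begin{equation}\label{eqn:Q}
Q_{\mu,\lambda}/(\delta-\ell)\cong\bigoplus_i\bO/\ell^{e_i(\mu,\lambda)}.
\end{equation}

\subsection{Hard Lefschetz}

Put $\mathbb K=\overline{\Q}_\ell$. The following argument is that of \cite[\S14]{bl} and \cite{soergel08}. What has to be checked is that loop rotation alone contracts a slice.

\begin{lem}\label{lem:hl}
Suppose that $P^1_{\kappa,\lambda}\in v\Z[v]$ for all $\kappa\ne\lambda$. Let $\mu\ne\lambda$, and let $a_1,\dots,a_d$ be the exponents of $P^1_{\mu,\lambda}$. Then, up to grading shifts of the summands,
\[
\mathbb K\otimes Q_{\mu,\lambda}\cong\bigoplus_i\mathbb K[\delta]/(\delta^{a_i}).
\]
\end{lem}

\begin{proof}
By \ref{it:ranks} and the hypothesis, $\mathbb K\otimes\cE^1_\lambda[d_{\lambda,1}]$ is the intersection cohomology complex of $\cL_\lambda$. In particular it comes from a pure perverse sheaf over a finite field.

Let $x=z^{\mu+\rho}$, and let $S$ be the intersection of $\overline{X_{\lambda,1}}$ with the orbit of $x$ under the kernel of $H(\F[z^{-\ell}])\to H$. The affine root subgroups $U_\alpha(z^m)$ that move $x$ are those with $m<\la\mu+\rho,\alpha\ra$. Since $\mu+\rho$ is strictly dominant, those with $m\ge0$ all lie in $I$. So the usual product decomposition of the big cell at $x$ identifies a neighbourhood of $X_{\mu,1}$ in $\overline{X_{\lambda,1}}$ with $X_{\mu,1}\times S$. The affine variety $S$ involves only negative powers of $z$, so $\GG_1$ (or its inverse) contracts it to $x$.

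By Whittaker equivariance, our complex is an external product $\cL_\mu[d_{\mu,1}]\boxtimes\cF$ on this neighbourhood, where $\cF$ is a pure $\GG_1$-equivariant perverse sheaf on $S$. By contraction, the equivariant stalk of $\cF$ at $x$ is $\mathsf H^\bullet_{\GG_1}(S,\cF)$. The costalk is free over $\mathbb K[\delta]$, and its map to the stalk is invertible after inverting $\delta$, so this map is injective. Hence, up to a shift,
\[
\mathbb K\otimes Q_{\mu,\lambda}=\mathsf H^\bullet_{\GG_1}(S\smallsetminus\{x\},\cF)=:M.
\]

Stabilizers on $S\smallsetminus\{x\}$ are finite. So $M^j$ is the cohomology in degree $j+1$ of a pure perverse sheaf on the projective variety $(S\smallsetminus\{x\})/\GG_1$, and $\delta$ acts as a nonzero rational multiple of an ample class. By the hard Lefschetz theorem \cite[Th\'eor\`eme~5.4.10]{bbd}, $M$ is a direct sum of modules $\mathbb K[\delta]/(\delta^a)$ with $a\geq 1$, each generated in degree $-a$.

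Finally, the stalk of $\cF$ is free with generators in the degrees $-a_i<0$, and the costalk lies in positive degrees. Therefore $M/\delta M$ has a basis in the degrees $-a_i$, and the lemma follows.
\end{proof}

\subsection{Independence of $\ell$}

For $y,w\in\fW$, let $Q_{y,w}$ be the module presented by the local intersection form of $\cE_w$ at $y$. By \ref{it:pull} and smooth base change, $Q_{y\bullet_\ell\xi,\,w\bullet_\ell\xi}\cong Q_{y,w}$ up to a shift, whenever $y,w\in W^{(\xi)}$.

\begin{lem}\label{lem:uniform}
Fix $y,w\in\fW$. For all but finitely many $\ell$, the module $Q_{y,w}$ is a direct sum of shifts of modules of the form $\bO[\delta]/(\delta^e)$ or $\bO[\delta]$.
\end{lem}

\begin{proof}
We may assume that $\ell$ is odd. Choose reduced expressions $\uy$ and $\uw$. Let $\cB_\uy$ and $\cB_\uw$ be the Bott--Samelson complexes on $\Fl$, equivariant for the Iwahori subgroup and loop rotation. Put $R=\mathsf H^\bullet_{T\times\Gm}(\mathrm{pt})$, and consider the pairing
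\begin{equation}\label{eqn:bs}
\Hom^\bullet(\cB_\uy,\cB_\uw)\times\Hom^\bullet(\cB_\uw,\cB_\uy)\to\End^\bullet(\cB_\uy)\to R,
\end{equation}
where the last map is restriction to the open orbit. These morphism spaces are described by Soergel calculus \cite[Theorem~10.6]{rw18}. In the double leaves bases of \cite[\S6]{ew}, the matrix of \eqref{eqn:bs} has entries in the polynomial ring over $\Z[\frac12]$ on the affine simple roots, and does not depend on $\ell$. Let $M(\delta)$ be its image under the map that sends the finite simple roots to $0$ and fixes $\delta$. This is a homogeneous matrix over $\Z[\frac12][\delta]$.

Let $\Av$ be the Whittaker averaging functor. It preserves parity complexes. On morphisms it is linear with respect to the map $R\to\bO[\delta]$ just described. It is full on parity complexes when rotation is forgotten \cite[Theorem~11.11]{rw18} (see also \cite[Proposition~6.2]{amrw}). By \ref{it:free} and the graded Nakayama lemma, it is also full when rotation is included.

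Up to a shift, $\Av(\cB_\uy)$ is supported on $\overline{X_y}$ and restricts to $\cL_y$ on $X_y$. Any endomorphism of $\cB_\uy$ is multiplication by its image in $R$, plus a sum of morphisms that factor through Bott--Samelson complexes of elements smaller than $y$. The averages of the latter vanish on $X_y$. So $\Av$ is compatible with the last map in \eqref{eqn:bs}. Moreover, by \ref{it:surj} the maps
\begin{align*}
\Hom^\bullet(\Av\cB_\uy,\Av\cB_\uw)&\to\Hom^\bullet(\Delta_y,\Av\cB_\uw),\\
\Hom^\bullet(\Av\cB_\uw,\Av\cB_\uy)&\to\Hom^\bullet(\Av\cB_\uw,\nabla_y)
\end{align*}
are surjections onto graded free modules. It follows that, after a graded change of bases over $\bO[\delta]$, the matrix $M(\delta)$ is the direct sum of a zero matrix and the local intersection form of $\Av\cB_\uw$ at $y$. Since $\cE_w$ is a direct summand of a shift of $\Av\cB_\uw$, the module $Q_{y,w}$ is a direct summand of a shift of the cokernel of $M(\delta)$.

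Over $\Q[\delta]$, graded changes of bases make $M(\delta)$ diagonal, with entries that are powers of $\delta$ or zero. These changes of bases are defined and invertible over $\Z[1/n][\delta]$ for some $n$. If $\ell\nmid n$, the cokernel of $M(\delta)$ over $\bO[\delta]$ therefore has the stated form. So does each of its graded direct summands, by the Krull--Schmidt theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(1)]
Only the finitely many $y\le w$ matter, and the case $y=w$ is clear. For large $\ell$ we have $\pn_{y,w}=n_{y,w}$ for all $y$ \cite[Proposition~4.2]{jw}, so Lemma~\ref{lem:hl} applies. Combining it with Lemma~\ref{lem:uniform}, we obtain $Q_{y,w}\cong\bigoplus_i\bO[\delta]/(\delta^{a_i})$ up to shifts, where the $a_i$ are the exponents of $n_{y,w}$. We conclude by \eqref{eqn:Q}.
\end{proof}

\section{Application to the Jantzen filtration}\label{sec:jantzen}

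We pass from tilting modules to Weyl modules by a filtered version of the reciprocity that Andersen used to recover simple characters from tilting characters (compare \cite{andersen97}). Let $\theta^\vee$ be the highest coroot. We regard $\Delta(\mu)$ as a sublattice of $\nabla(\mu)$, so that $J^j(\mu)$ is the image of $\Delta(\mu)\cap\ell^j\nabla(\mu)$ in $\bk\otimes\Delta(\mu)$.

\begin{prop}\label{prop:recip}
Assume that $\ell\ge2h-2$. Let $\lambda\le\mu$ be dominant weights with $2\la\mu,\theta^\vee\ra\le\ell(\ell-h+1)$. Put $N_\mu=N-\val(\rk\Delta(\mu))$, where $\val$ is the $\ell$-adic valuation. Then
\[
\bigl[J^j(\mu)/J^{j+1}(\mu):\sL(\lambda)\bigr]=\#\{i : e_i(\mu,\hat\lambda)=N_\mu-j\}.
\]
\end{prop}

\begin{proof}
Put $\mathsf P=\T(\hat\lambda)$ and $\T'=\T(\hat\lambda-(\ell-1)\rho)$. Let $\St=\Delta((\ell-1)\rho)$, which has rank $\ell^N$. Then $\mathsf P$ is a direct summand of $\St\otimes\T'$.

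Let $M$ be a finitely generated $\bG_\bO$-module whose weights are weights of $\nabla(\mu)$. The dominant weights $\gamma$ of $M\otimes\T'^*$ satisfy
\[
\la\gamma,\theta^\vee\ra\le(\ell-1)(h-1)+2\la\mu,\theta^\vee\ra .
\]
If a dominant weight satisfying this bound is linked to $(\ell-1)\rho$, then it equals $(\ell-1)\rho+\ell\nu$ with $\nu$ dominant and $\la\nu+\rho,\theta^\vee\ra\le\ell$. Its Weyl module is then simple modulo $\ell$, by \cite[II.3.19, II.5.6]{jantzen}. So in the generalized Schur algebra over $\bO$ defined by this bound, $\St$ corresponds to a direct factor which is a matrix algebra. Consequently
\[
M\otimes\T'^*\cong\bigl(\St\otimes_\bO\Hom(\St,M\otimes\T'^*)\bigr)\oplus M',
\]
where $\bk\otimes\St$ is not a composition factor of $\bk\otimes M'$. We draw two conclusions.

First, $\Hom(\St\otimes\T',-)$ is exact on such modules $M$, and hence so is $\Hom(\mathsf P,-)$. Write $\lambda=\lambda_0+\ell\lambda_1$. Our bound implies that $\lambda_1$ lies in the closure of the lowest alcove. As $\ell\ge2h-2$, the module $\bk\otimes\mathsf P$ is then the tensor product of the Frobenius twist of $\sL(\lambda_1)$ with a module whose restriction to the Frobenius kernel is the projective cover of $\sL(\lambda_0)$ \cite[II.E.9]{jantzen}. Its head is therefore $\sL(\lambda)$, and
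\begin{equation}\label{eqn:mult}
\dim\Hom(\mathsf P,M)=[M:\sL(\lambda)]\qquad\text{if }\ell M=0 .
\end{equation}

Secondly, suppose that $M$ is free over $\bO$. Then the composition pairing
\[
\Hom(\St,M\otimes\T'^*)\times\Hom(M\otimes\T'^*,\St)\to\End(\St)=\bO
\]
is perfect. By adjunction it becomes the pairing $(f,g)\mapsto\ell^{-N}\tr(g\circ f)$ between $\Hom(\St\otimes\T',M)$ and $\Hom(M,\St\otimes\T')$. Passing to a direct summand, we see that the same formula defines a perfect pairing between $\Hom(\mathsf P,M)$ and $\Hom(M,\mathsf P)$.

Take $M=\Delta(\mu)$, and put
\[
\Lambda=\Hom(\Delta(\mu),\mathsf P),\qquad\Gamma_0=\Hom(\mathsf P,\Delta(\mu))\ \subset\ \Gamma=\Hom(\mathsf P,\nabla(\mu)).
\]
Andersen's pairing embeds $\Gamma$ in $\Lambda^*$, with elementary divisors $\ell^{e_i(\mu,\hat\lambda)}$. For $f\in\Gamma_0$ and $g\in\Lambda$, this pairing is the scalar $f\circ g$, and $\tr(g\circ f)=(f\circ g)\cdot\rk\Delta(\mu)$. The perfectness just proved thus says that $\Gamma_0=\ell^{N_\mu}\Lambda^*$. So the elementary divisors of $\Gamma_0\subset\Gamma$ are $\ell^{N_\mu-e_i(\mu,\hat\lambda)}$.

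By exactness, $\Hom(\mathsf P,J^j(\mu))$ is the image of $\Gamma_0\cap\ell^j\Gamma$ in $\Gamma_0/\ell\Gamma_0$. Its dimension is $\#\{i : N_\mu-e_i(\mu,\hat\lambda)\ge j\}$. The proposition now follows from \eqref{eqn:mult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(2)]
Put $\mu=w\bullet_\ell0$ and $\lambda=x\bullet_\ell0$. The integer $\la\mu,\theta^\vee\ra$ grows at most linearly with $\ell$, so Proposition~\ref{prop:recip} applies for large $\ell$. Since $\mu$ is regular and $\ell>h$, Weyl's dimension formula shows that $\rk\Delta(\mu)$ is prime to $\ell$. Hence $N_\mu=N$. There are finitely many $x\le w$, and $\hat x$ does not depend on $\ell$. So for large $\ell$, part~(1) shows that the integers $e_i(\mu,\hat\lambda)$ are the exponents of $n_{w,\hat x}$, and the formula follows.
\end{proof}

\end{document}
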